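# The Price of Steerability in Orientation Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract**—Steerable filters are popular because their response at every angle follows from a few fixed measurements. In this paper, we determine what this convenience costs in accuracy. A known pattern is observed at an unknown orientation in isotropic Gaussian noise, and steerable filterbanks compete against all banks of $N$ linear filters. We prove that, for every pattern and every noise level, a single steerable bank matches all of its competitors, for every bounded loss and up to a prescribed additive error. It has $O(NL+L^2)$ filters, where $L$ is the logarithm of the Fisher information, and the term $NL$ is necessary. The theorem is proved for every compact group. When each harmonic is weak, $(1+o(1))N$ steerable filters already carry as much information as any $N$ filters. Finally, we obtain the best angular accuracy for sharp junctions in a self-similar background of order $\gamma\in[0,1]$. As the noise level $\sigma$ vanishes, it is of order $\sigma^{1+\gamma+\cdots+\gamma^{K-1}}$ with $K$ harmonics and $\sigma^{\min(N,1/(1-\gamma))+o(1)}$ with $N\ge2$ arbitrary filters.

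## I. Introduction

A steerable detector reduces an image patch to a few numbers, from which the orientation of a pattern is then read. Its designer has to settle three questions. How accurate can an estimate from $N$ filters be? Which circular harmonics should be used? Would filters that are not steerable do better?

Püspöki, Amini, Fageot, Ward and Unser [1] studied the first two questions through the Cramér–Rao lower bound (CRLB). They computed the bound for a given set of harmonics and proposed to keep those that minimize it. The CRLB is local, however. It ignores confusions between distant angles, and these become decisive when only a few harmonics are kept. The third question is more basic, since steerability is a constraint imposed for computational reasons.

In this paper, we answer the third question for arbitrary patterns, and all three for junctions. Our main result is a steerable bank of logarithmic overhead to which no $N$ further filters can add a noticeable amount of information. It can therefore replace any bank of $N$ filters in any task with a bounded loss. We impose no regularity on the pattern and no restriction on the noise level.

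### A. State of the Art

Steerable filters go back to Freeman and Adelson [2]. Perona [3] found the best steerable approximation of a given kernel in the $L_2$ sense, and Fageot et al. [4] optimized steerable detectors for a self-similar background. These criteria do not measure the error on the angle. Bounds that account for gross errors [5], and comparisons between maximum-likelihood and Bayesian orientation estimates [6], take the measurements as given.

The choice of measurements is studied in compressive sensing. Random projections preserve a manifold of transformed templates [7], and a few random frequency samples locate a spectrally spread pulse [8]. These results give sufficient conditions for particular designs. Projections can also be tuned to maximize mutual information [9], which is a nonconvex problem. We know of no earlier comparison between the best steerable bank and the best unconstrained bank for an arbitrary pattern. The usual averaging argument in favor of equivariant procedures does not provide one, because the rotation average of $N$ filters generally has full rank.

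Our proofs borrow several known devices. Greedy selection by information gain appears in [10], and the pinning arguments of [11] reduce a posterior covariance by spending a bounded amount of information. We combine these with a majority vote that exploits the transitivity of the group, which is what handles strong harmonics. We also use pipage rounding [12], coarse-to-fine phase unwrapping, and a random version of Assouad's embedding [13].

### B. Roadmap

Section II formulates the design problem. Section III contains the comparison theorems and shows that the main one is sharp. Section IV gives the accuracy laws for junctions. The longer proofs are in the Appendix.

## II. The Design Problem at a Glance

### A. Notations

Mutual information is denoted by $I(\cdot\,;\cdot)$ and measured in nats. We write $\Pi_W$ for the orthogonal projection onto a subspace $W$, and $Y_W=\Pi_WY$. For angles, $|\theta-\theta'|\in[0,\pi]$ is the distance on the circle. The symbols $\lesssim$ and $\asymp$ hide positive constants.

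### B. The Estimation Problem

As in [1], the image is $J(\mathbf R_{-\theta}\,\cdot)+S$, where $(-\Delta)^{\gamma/2}S$ is Gaussian white noise of level $\sigma$. The angle $\theta$ is uniformly distributed. Let $J_n$ be the component of the pattern $J$ with harmonics $\pm n$, and set
$$a_n=\sigma^{-1}\|(-\Delta)^{\gamma/2}J_n\|_2 ,$$
which we assume finite. After whitening, the rotations of $J_n$ span a plane, and these planes are mutually orthogonal. Projecting the image onto them gives
$$y_n=a_n\mathrm e^{\mathrm jn\theta}+z_n,\qquad n=1,\dots,M,\tag{1}$$
where the real and imaginary parts of the $z_n$ are independent standard Gaussians. The bandwidth $M$ is arbitrary.

The output of any other filter is an affine function of the $y_n$ plus independent noise, so it suffices to consider linear functions of (1). The Fisher information of all the data, which is the inverse of the CRLB, is
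$$F=\sum_n n^2a_n^2 .$$

We work with a general form of (1). A compact group $G$ acts orthogonally on a Euclidean space, and
$$Y=X+Z,\qquad X=gv.\tag{2}$$
Here $v$ is the whitened pattern, $g$ follows the Haar measure, and $Z$ is an independent standard Gaussian vector. This includes three-dimensional rotations and cyclic translations. We set $\mathcal I=I(X;Y)$. In the planar model (1),
$$\mathcal I\le\log\big(1+\sqrt{2\pi F}\big),\tag{3}$$
as shown in Appendix C.

### C. Filterbanks and Steerability

A *bank* of $N$ real filters is a subspace $W$ of dimension at most $N$, and its output is $Y_W$. An estimator may be any function of this output. The bank is *steerable* if $W$ is invariant under $G$.

A *channel* is an irreducible invariant subspace. We denote by $D$ the largest dimension of a channel, and by $A$ the largest value of $|\Pi_Vv|$ over channels $V$. In the plane, channels are harmonics, $D=2$ and $A=\max_na_n$. A steerable bank is then a set of $K$ harmonics, which amounts to $2K$ real filters.

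### D. The Value of Additional Filters

Let $U$ be a steerable bank, and let $X'$ be an independent draw from the posterior of $X$ given $Y_U$. For a subspace $V\perp U$, we define
$$\Delta(V|U)=I(X;Y_V\mid Y_U),\qquad w(V|U)=|\Pi_V(X-X')|^2 .$$

**Lemma 1.** *(i) For every bank $W$ of $N$ filters,*
$$I(X;Y_W\mid Y_U)\le\frac N4\max_V\frac{\mathbb E\,w(V|U)}{\dim V},$$
*where $V$ ranges over the channels orthogonal to $U$.*

*(ii) For every subspace $V\perp U$, we have $\Delta(V|U)\ge\frac1{16}\,\mathbb E\min\{w(V|U),8\}$.*

*(iii) For every channel $V\perp U$, we have $\Delta(V|U)\ge \mathbb E\,w(V|U)/(4+4A^2)$.*

The proof is in Appendix A. Part (i) says that, after a steerable bank has been observed, the directions of largest remaining variance again form a steerable bank.

## III. Steerable Filterbanks Against All Filterbanks

### A. A Universal Steerable Bank

**Theorem 1.** *In the model (2), for every $N\ge1$ and $\varepsilon>0$, there is a steerable bank $U$ with*
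$$\dim U\le32\,\mathcal I\left(\frac N\varepsilon+D\left\lceil\log_2\Big(1+\frac{4NA^2}{\varepsilon}\Big)\right\rceil\right)\tag{4}$$
*such that every bank $W$ of $N$ filters satisfies*
$$I(X;Y_W\mid Y_U)\le\varepsilon.\tag{5}$$

The proof, given in Appendix B, constructs $U$ by greedy selection of channels. A direct use of Lemma 1(iii) would cost a factor $1+A^2$, which is polynomial in the signal-to-noise ratio. The majority vote replaces this factor by the additive logarithmic term in (4).

**Corollary 1.** *For every bank $W$ of $N$ filters, every loss with values in $[0,1]$, and every decision rule based on $Y_W$, there is a rule based on $Y_U$ whose risk is larger by at most $\sqrt{\varepsilon/2}$.*

*Proof.* Draw $\tilde Y_W$ from the conditional law of $Y_W$ given $Y_U$, and apply the given rule to it. The relative entropy between the laws of $(g,Y_U,Y_W)$ and $(g,Y_U,\tilde Y_W)$ is $I(X;Y_W\mid Y_U)$. Pinsker's inequality concludes the proof. ∎

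In the plane, let $L=\log(2+F)$ and fix $\varepsilon$. By (3) and $A^2\le F$, the bank $U$ consists of
$$O(NL+L^2)$$
harmonics. If any $N$ filters locate $\theta$ within $u$ with probability $p$, then these harmonics do so with probability at least $p-\sqrt{\varepsilon/2}$. The same harmonics serve for every $u$, and the noise level is unchanged.

### B. The Logarithm Is Necessary

**Proposition 1.** *The following statements hold in the planar model.*

*(i) Let $N=2K$, and let $a_n=K^{-1/2}$ for $n\le M$, with $M$ large enough. Every steerable bank that satisfies (5) with $\varepsilon=1/40$ has dimension at least $N\mathcal I/2$.*

*(ii) There is a sequence of patterns with $\mathcal I\to\infty$ for which two filters locate $\theta$ within $o(1)$ with probability $1-o(1)$. Yet, for some constant $c>0$, every estimator based on fewer than $c\,\mathcal I/\log\mathcal I$ harmonics errs by more than $\pi/4$ with probability at least $1/2$.*

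The proof is in Appendix D. In case (i), the bound (4) is $O(N\mathcal I)$, so Theorem 1 is sharp up to a constant. Case (ii) shows that nearly the full factor $\mathcal I$ can be needed even against one competitor and for the sole purpose of estimating the angle.

A term of order $D$ is also unavoidable. Take $G=SO(3)$ and a spherical harmonic of degree $\ell$ and very large amplitude. The only nonzero steerable bank has $2\ell+1$ filters, whereas seven generic filters embed the orbit, by Whitney's theorem.

### C. Weak Harmonics

In very noisy images, the information on the angle is spread over many harmonics, each of them weak. Steerability is then almost free. Let $\mathcal I_N$ be the maximum of $I(X;Y_W)$ over all banks of $N$ filters.

**Theorem 2.** *In the model (2), there is a steerable bank $U$ with*
$$\dim U\le(1+A^2)N+D\qquad\text{and}\qquad I(X;Y_U)\ge\mathcal I_N.$$

The proof is in Appendix E. Only individual channels need to be weak: the total energy of the pattern may be arbitrarily large. The proof uses nothing but the invariance of the law of $X$ and the bound $|\Pi_VX|\le A$, so it also covers random patterns.

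**Corollary 2.** *Property (5) holds for a steerable bank of dimension at most*
$$(1+A^2)N\Big(1+\frac{\mathcal I-\mathcal I_N}{\varepsilon}\Big)+D .$$

*Proof.* Start from the bank of Theorem 2. Add orthogonal channels $V$ as long as one of them satisfies $\Delta(V|U)>\varepsilon\dim V/((1+A^2)N)$. By the chain rule, the gains sum to at most $\mathcal I-\mathcal I_N$, which bounds the added dimension. When the process stops, parts (i) and (iii) of Lemma 1 give (5). ∎

## IV. Angular Accuracy for Junctions

### A. Analytical Patterns

We now fix $\gamma\in[0,1]$ and set $s=1-\gamma$. We consider patterns with
$$a_n\le c_2\,n^{-s}/\sigma\quad\text{for all }n,\qquad a_n\ge c_1\,n^{-s}/\sigma\quad\text{for all good }n.\tag{6}$$
The set of *good* harmonics is required to contain $1$ and at least one of any two consecutive integers. A bank may involve any finite number of harmonics.

The basic example is a wedge $J=\phi(r)\mathbf 1_{\{|\varphi|\le\alpha\}}$ in polar coordinates, with $0<\alpha<\pi$ and $\phi\neq0$ smooth and compactly supported in $(0,\infty)$. Here $J_n=\frac{2\sin n\alpha}{\pi n}\phi(r)\cos n\varphi$. The homogeneous Sobolev norms of $\phi(r)\cos n\varphi$ of orders $0$, $1$ and $2$ grow like $1$, $n$ and $n^2$. By interpolation, its norm of order $\gamma$ grows like $n^\gamma$. Hence $a_n\asymp|\sin n\alpha|\,n^{-s}/\sigma$, and (6) holds. Symmetric $k$-fold junctions are treated in the same way, with $\theta$ taken modulo $2\pi/k$.

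### B. Accuracy as a Function of the Number of Filters

Fix $\delta\in(0,1/2)$. The *accuracy* of a class of banks is the infimum of those $u$ for which some bank in the class admits an estimator with $\mathbb P(|\tilde\theta-\theta|>u)\le\delta$. We write $u_{\rm st}(K)$ for steerable banks with $K$ harmonics, and $u_{\rm any}(N)$ for arbitrary banks of $N$ filters.

**Theorem 3.** *Assume (6) and let $\sigma\to0$.*

*(i) For every fixed $K\ge1$,*
$$u_{\rm st}(K)\asymp\sigma^{1+\gamma+\cdots+\gamma^{K-1}}.$$

*(ii) For every fixed $N\ge2$, with the convention $1/0=\infty$,*
$$u_{\rm any}(N)=\sigma^{\min(N,\,1/s)+o(1)}.$$

*(iii) If $\gamma<1$, there is a constant $C$ such that, uniformly for $C\log\log(1/\sigma)\le K\le\sigma^{-1/s}$,*
$$u_{\rm st}(K)\asymp u_{\rm any}(2K)\asymp(\sigma^2/K)^{1/(2s)}.$$

*The constants depend on $\gamma,\delta,c_1,c_2$, and also on $K$ in (i).*

The proof is in Appendix F. For $\gamma=1/2$, two unconstrained filters reach $\sigma^{2-o(1)}$, while $K$ harmonics reach only $\sigma^{2-2^{1-K}}$. Two filters thus outperform any fixed number of harmonics. By (iii), the advantage reduces to a constant once about $\log\log(1/\sigma)$ harmonics are allowed.

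### C. The Choice of Harmonics

The optimal harmonics in (i) form a ladder:
$$n_1=1,\qquad n_{k+1}\asymp n_k^{\gamma}/\sigma .$$
Each rung is as high as the accuracy of the previous one permits.

Minimizing the CRLB leads elsewhere. For $0<\gamma<1$, the $K$ largest values of $n^2a_n^2$ occur at $n\asymp M$. As $M\to\infty$ with $\sigma$ and $K$ fixed, the CRLB of this selection tends to zero. The selected amplitudes $a_n$ tend to zero as well, so the resulting bank does no better than a random guess in the limit.

## V. Conclusion

We have compared steerable banks with all linear filterbanks. In the plane, the price of steerability is at most logarithmic, and it can be that large. In terms of mutual information, it vanishes when the harmonics are weak. For junctions, we have determined the optimal accuracy and the harmonics that attain it.

Our comparison has two limits. It concerns bounded losses, and so does not control a mean-square error that is dominated by very rare gross errors. It also allows any processing of the filter outputs, not only the maximization of a steered response. We leave open whether, for weak harmonics, the factor $\mathcal I$ in Corollary 1 can be dropped when the steerable bank may depend on its competitor.

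## Appendix

### A. Proof of Lemma 1

We use the following facts from [14], [15]. For a bounded random vector $\xi$, the map $Q\mapsto I(\xi;Q^{1/2}\xi+Z)$ is concave on positive semidefinite matrices. If $C_t$ is the posterior covariance of $\xi$ given $\sqrt t\,\xi+Z$ and $m(t)=\mathbb E\operatorname{tr}C_t$, then
$$\tfrac{\mathrm d}{\mathrm dt}I(\xi;\sqrt t\,\xi+Z)=\tfrac12m(t),\qquad m'(t)=-\mathbb E\operatorname{tr}C_t^2 .$$
If $|\xi|\le A$, then $\|C_t\|\le A^2$, so that $m(t)\ge m(0)\mathrm e^{-A^2t}$. Since $(1-\mathrm e^{-x})/x\ge1/(1+x)$, we obtain
$$I(\xi;\sqrt p\,\xi+Z)\le\frac p2\,m(0),\qquad I(\xi;\xi+Z)\ge\frac{m(0)}{2(1+A^2)}.\tag{7}$$
The first bound does not involve $A$. The second, applied to the posterior of $\Pi_VX$ given $Y_U$, proves (iii), because the expected posterior variance is $\frac12\mathbb E\,w(V|U)$.

For (i), let $W'=\Pi_{U^\perp}W$. Given $Y_U$, the output $Y_W$ is a function of $Y_{W'}$, and $\dim W'\le N$. Put $\Sigma=\mathbb E\operatorname{Cov}(\Pi_{U^\perp}X\mid Y_U)$. By (7),
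$$I(X;Y_W\mid Y_U)\le\tfrac12\operatorname{tr}(\Pi_{W'}\Sigma)\le\tfrac N2\lambda_{\max}(\Sigma).$$
Since $U$ is invariant, $\Sigma$ commutes with $G$. If $\Sigma\neq0$, its top eigenspace therefore contains a channel $V\perp U$, for which $\lambda_{\max}(\Sigma)\dim V=\frac12\mathbb E\,w(V|U)$. This proves (i).

For (ii), we recall why the cutoff rate is at most the mutual information. Let $p_\xi$ be the density of $\mathcal N(\xi,\mathrm{Id})$, and set $p=\mathbb E\,p_\xi$ and $h=\mathbb E\sqrt{p_\xi}$. With $\eta=\xi+Z$, we have $h(\eta)=\mathbb E[\,p(\eta)/\sqrt{p_\xi(\eta)}\mid\eta\,]$. Two applications of Jensen's inequality give
$$\log\int h^2\ \ge\ \mathbb E\log\frac{h(\eta)^2}{p(\eta)}\ \ge\ \mathbb E\log\frac{p(\eta)}{p_\xi(\eta)}=-I(\xi;\eta).$$
Moreover, $\int h^2=\mathbb E\,\mathrm e^{-|\xi-\xi'|^2/8}$ for an independent copy $\xi'$. Thus
$$I(\xi;\eta)\ge\mathbb E\big[1-\mathrm e^{-|\xi-\xi'|^2/8}\big]\ge\tfrac1{16}\,\mathbb E\min\{|\xi-\xi'|^2,8\}.$$
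Applying this conditionally on $Y_U$ proves (ii). ∎

### B. Proof of Theorem 1

We may assume $A>0$. Let $k=\lceil\log_2(1+4NA^2/\varepsilon)\rceil$.

*Step 1: $k$ independent banks.* We build mutually orthogonal steerable banks $T_1,\dots,T_k$ in turn. To build $T_j$, start from $T_j=\{0\}$. As long as some channel $V$ orthogonal to $T_1,\dots,T_j$ satisfies $\Delta(V|T_j)>1/32$, add it to $T_j$.

By the chain rule, the gains sum to at most $\mathcal I$, so $\dim T_j\le32D\mathcal I$. Set $T=T_1\oplus\cdots\oplus T_k$. By construction,
$$\Delta(V|T_j)\le1/32\quad\text{for every }j\text{ and every channel }V\perp T.\tag{8}$$

*Step 2: completion.* Start from $U=T$. As long as some channel $V\perp U$ satisfies $\Delta(V|U)>\varepsilon\dim V/(32N)$, add it to $U$. By the chain rule, the added dimension is at most $32N\mathcal I/\varepsilon$, which proves (4). At the end,
$$\Delta(V|U)\le\frac{\varepsilon\dim V}{32N}\quad\text{for every channel }V\perp U.\tag{9}$$

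*Step 3: majority vote.* Fix a channel $V\perp U$. For each $j$, draw $X_j$ from the posterior of $X$ given $Y_{T_j}$, using independent randomness. Let $E_j$ be the event $|\Pi_V(X_j-X)|^2>8$. Lemma 1(ii) and (8) give $\mathbb P(E_j)\le1/16$.

The prior, the noise and the subspaces $T_j$ and $V$ are invariant, and $G$ acts transitively on the orbit of $v$. Hence $\mathbb P(E_j\mid X)$ does not depend on $X$. Given $X$, the events $E_j$ are independent, because the $T_j$ are orthogonal. They are therefore independent unconditionally. The probability that at least $k/2$ of them occur is at most $2^k16^{-k/2}=2^{-k}$.

Now let $X'$ be a further independent posterior draw given $Y_U$. The $X_j$ are randomized functions of $Y_U$, so $(X',X_1,\dots,X_k)$ has the same law as $(X,X_1,\dots,X_k)$. With probability at least $1-2^{1-k}$, each of $\Pi_VX$ and $\Pi_VX'$ thus lies within $\sqrt8$ of a strict majority of the points $\Pi_VX_j$. Two strict majorities intersect, so
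$$\mathbb P\big(w(V|U)>32\big)\le2^{1-k}.$$

*Step 4: conclusion.* Since $w(V|U)\le4A^2$, Lemma 1(ii) gives
$$\mathbb E\,w(V|U)\le4\,\mathbb E\min\{w(V|U),8\}+8A^22^{-k}\le64\,\Delta(V|U)+8A^22^{-k}.$$
By (9) and Lemma 1(i), every bank $W$ of $N$ filters satisfies
$$I(X;Y_W\mid Y_U)\le\frac\varepsilon2+2NA^22^{-k}\le\varepsilon.\qquad∎$$

### C. Two Tools for the Planar Model

For a set $\Gamma$ of mean vectors, let $\mathcal S(\Gamma)=\int\sup_{x\in\Gamma}p_x(y)\,\mathrm dy$, where $p_x$ is the density of $\mathcal N(x,\mathrm{Id})$.

**Lemma 2.** *A smooth curve $\Gamma$ of length $\Lambda$ has $\mathcal S(\Gamma)\le1+\Lambda/\sqrt{2\pi}$. If $\theta$ is uniform on an arc of length $\ell$, then every estimator based on a Gaussian vector with mean $x(\theta)$ and identity covariance satisfies*
$$\mathbb P\big(|\tilde\theta-\theta|\le u,\ x(\theta)\in\Gamma\big)\le(2u/\ell)\,\mathcal S(\Gamma)\quad\text{for every set }\Gamma .$$

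*Proof.* Along the curve, the supremum of $p_x(y)$ is at most its initial value plus the integral of the positive part of its derivative. At unit speed, this positive part integrates over $y$ to $1/\sqrt{2\pi}$. For the second claim, bound the likelihood by its supremum over $\Gamma$, and integrate over the angles within $u$ of $\tilde\theta(y)$. ∎

Comparing each $p_x$ with the normalized supremum gives $\mathcal I\le\log\mathcal S(\Gamma)$, where $\Gamma$ is the orbit. Its length is $2\pi\sqrt F$, which proves (3).

**Lemma 3.** *Let $\sum_n\omega_n^2\le1$, and put $\rho(t)^2=\sum_n\omega_n^2a_n^2|1-\mathrm e^{\mathrm jnt}|^2$. Consider a uniform grid of angles with spacing $h$, and suppose that $\rho(t)\le1$ for $|t|\le h$. For all $u,B>0$, some bank of $N$ filters has an estimator with*
$$\mathbb P(|\tilde\theta-\theta|>u)\le\frac{18N}{B^2}+\sup_\theta\sum_{\theta'}\Big(\frac B{\rho(\theta'-\theta)}\Big)^N,$$
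*where the sum runs over the grid points with $|\theta'-\theta|>u$.*

*Proof.* Take the random outputs $\sum_n\omega_n\operatorname{Re}(\bar\zeta_{in}y_n)$ for $i\le N$, where the $\zeta_{in}$ are independent copies of $z_1$. Write the output vector as $f(\theta)+e$. Then $\mathbb E|e|^2\le2N$, and $f(\theta+t)-f(\theta)$ has law $\mathcal N(0,\rho(t)^2\mathrm{Id})$.

Let $\tilde\theta$ be the grid point for which $f(\tilde\theta)$ is closest to the output, and let $\theta_0$ be the grid point closest to $\theta$. Then
$$|f(\tilde\theta)-f(\theta)|\le|f(\theta_0)-f(\theta)|+2|e|.$$
The right side has second moment at most $18N$. Also, $\mathbb P(|f(\theta')-f(\theta)|\le B)\le(B/\rho(\theta'-\theta))^N$. Markov's inequality and a union bound give the claim on average over the $\zeta_{in}$, hence for some realization. ∎

### D. Proof of Proposition 1

*(i)* By (3), $\mathcal I\le2\log M$ for large $M$. It suffices to show that the set $H$ of harmonics in the bank has $|H|\ge K\log M$. We may assume that $|H|<M/100$.

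Let $t$ be the difference between $\theta$ and a posterior draw given $(y_n)_{n\in H}$. Apply (5) and Lemma 1(ii) to a set of $K$ harmonics outside $H$. For such a set, $w$ is the average of $|1-\mathrm e^{\mathrm jnt}|^2$ over the set. Thus $w\le4$ and $\mathbb E\,w\le16/40$. Averaging over all such sets, and then including $H$, gives
$$\mathbb E\,\frac1M\sum_{n\le M}|1-\mathrm e^{\mathrm jnt}|^2\le0.44 .$$
For $2\pi/M\le|t|\le\pi$, the average inside the expectation is at least $2-2\pi/(M|t|)\ge1$. Therefore $\mathbb P(|t|\le2\pi/M)\ge0.56$.

By Fano's inequality, the bank carries at least $0.56\log(M/2)-\log2$ nats. By (7), it carries at most $|H|/(2K)$. Hence $|H|\ge K\log M$ for large $M$.

*(ii)* Let $q_1<\dots<q_m$ be the first $m\ge2$ primes, with product $Q$. Give amplitude $A=Q^7$ to the harmonics $n_i=Q/q_i$, and amplitude zero to the others. By (3), $\mathcal I\lesssim\log Q\lesssim m\log m$, so that $m\gtrsim\mathcal I/\log\mathcal I$.

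If a steerable bank omits $n_i$, then all of its nonzero harmonics are multiples of $q_i$. The posterior is then invariant under rotation by $2\pi/q_i$. It gives mass at most $1/2$ to every arc of length $\pi/2$, which proves the negative statement.

For the positive statement, choose $0\le k_i<q_i$ with $k_in_i\equiv1\pmod{q_i}$. Then $\sum_ik_in_i=1+rQ$ with $0\le r<m$. Replacing $k_1$ by $k_1-2r$ gives $\sum_ik_in_i=1$ and $\sum_i|k_i|\le2Q$. Consequently,
$$\max_i|1-\mathrm e^{\mathrm jn_it}|\ge\frac{|1-\mathrm e^{\mathrm jt}|}{2Q}\ge\frac{|t|}{\pi Q},\qquad|t|\le\pi.$$
Apply Lemma 3 with $N=2$, $\omega_{n_i}^2=1/m$, $h\asymp1/(AQ)$, $u=1/Q$ and $B=m$. For $|t|>u$, we have $\rho(t)^2\ge A^2/(\pi^2mQ^4)$. The probability of an error larger than $1/Q$ is thus $O(m^{-2}+m^3Q^{-2})$. Fano's inequality then shows that $\mathcal I\to\infty$. ∎

### E. Proof of Theorem 2

Let $W$ attain $\mathcal I_N$, and put $\bar Q=\int g\Pi_Wg^{-1}\,\mathrm dg$. The function $Q\mapsto I(X;Q^{1/2}X+Z)$ is concave and invariant under conjugation by $G$. Hence
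$$I(X;\bar Q^{1/2}X+Z)\ge\mathcal I_N .$$
Since $\bar Q$ commutes with $G$, we can write $\bar Q=\sum_ip_i\Pi_{V_i}$ with orthogonal channels $V_i$ of dimensions $d_i$. Here $0\le p_i\le1$ and $\sum_ip_id_i\le N$.

Set $q_i=\min\{1,(1+A^2)p_i\}$. Let $R$ be any observation that is independent of the noise in $V_i$ given $X$. Then (7), applied conditionally on $R$, and data processing yield
$$I\big(X;\sqrt{p_i}\,\Pi_{V_i}X+Z_{V_i}\mid R\big)\le q_i\,I(X;Y_{V_i}\mid R).$$
The right side is the information gained by observing $Y_{V_i}$ with probability $q_i$, and nothing otherwise. We make this replacement for one channel at a time. Let $\Psi(q)$ be the expected information of the steerable bank that contains each $V_i$ independently with probability $q_i$. We have shown that $\Psi(q)\ge\mathcal I_N$.

It remains to remove the randomness. The function $\Psi$ is multilinear and nondecreasing. Its mixed second derivatives are nonpositive, because the $Y_{V_i}$ are independent given $X$. It is therefore convex along each direction $e_i/d_i-e_j/d_j$, and these directions preserve $\sum_iq_id_i$.

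As long as two coordinates are fractional, we can move along such a direction until one of them reaches $0$ or $1$, without decreasing $\Psi$. We round the last fractional coordinate up. The resulting bank has dimension at most $(1+A^2)N+D$ and information at least $\mathcal I_N$. ∎

### F. Proof of Theorem 3

Put $\alpha_0=0$ and $\alpha_k=1+\gamma\alpha_{k-1}$, so that $\alpha_K$ is the exponent in (i).

*Lower bound for steerable banks.* Let $n_1\le\dots\le n_K$ be the harmonics. Set $b_i=c_2n_i^{-s}/\sigma$, $R_0=1$ and $R_i=n_ib_i$. For small $\sigma$, the sequence $R_i$ is nondecreasing.

Condition on an arc of length $\ell=1/R_k$ that contains $\theta$. On this arc, the mean of $y_{n_i}$ lies on a curve of length at most $1$ if $i\le k$, and at most $2\pi b_i$ in any case. The functional $\mathcal S$ is submultiplicative over independent coordinates. By Lemma 2, accuracy $u$ requires $1/u\le4^{K+1}C_K$, where
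$$C_j=\min_{0\le k\le j}\ R_k\prod_{k<i\le j}\max(1,b_i).$$
These numbers satisfy $C_0=1$ and $C_j=\min\{C_{j-1}\max(1,b_j),R_j\}$. If $b_j<1$, then $C_j\le C_{j-1}$. Otherwise, bounding the minimum by a weighted geometric mean gives
$$C_j\le(C_{j-1}b_j)^\gamma(n_jb_j)^{1-\gamma}=C_{j-1}^\gamma\,c_2/\sigma .$$
By induction, $C_K\le(c_2/\sigma)^{\alpha_K}$. Thus $u_{\rm st}(K)\gtrsim\sigma^{\alpha_K}$.

*Lower bounds for arbitrary banks.* Let $x(\theta)$ be the mean of (1), and let $\dim W\le N$. Denote by $2p_n$ the trace of $\Pi_W$ on the $n$th plane, so that $\sum_np_n\le N/2$. Averaging over $\theta$ removes the cross terms between harmonics.

First, $\mathbb E|\Pi_Wx(\theta)|^2=\sum_np_na_n^2\le Nc_2^2/\sigma^2$. With probability at least $3/4$, the mean therefore lies in a ball $\Gamma\subset W$ of radius $2c_2\sqrt N/\sigma$. For fixed $N$, this ball has $\mathcal S(\Gamma)\lesssim\sigma^{-N}$. Lemma 2 gives $u_{\rm any}(N)\gtrsim\sigma^N$.

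Second, let $s>0$ and $d(\theta)=|\Pi_W(x(\theta+t)-x(\theta))|$. Since $\min(4,x^2)\le4|x|^{2s}$,
$$\mathbb E\,d(\theta)^2=\sum_np_na_n^2|1-\mathrm e^{\mathrm jnt}|^2\le2Nc_2^2\,|t|^{2s}/\sigma^2 .$$
Take $t=3u\le\pi$. An estimator of accuracy $u$ yields a test between $\theta$ and $\theta+t$. With $\Phi$ the standard normal distribution function, Jensen's inequality gives
$$\delta\ge\mathbb E\,\Phi(-d/2)\ge\Phi\big(-\tfrac12\sqrt{\mathbb E\,d^2}\big).$$
Since $\delta<1/2$, we get $u_{\rm any}(N)\gtrsim(\sigma^2/N)^{1/(2s)}$ uniformly in $N$ and $\sigma\le1$. This completes the lower bounds in (i)–(iii).

*A refinement step.* Suppose that an estimate $\theta_0$ satisfies $|\theta-\theta_0|\le u\le1$. Let $T\subset[1/(4u),1/u]$ be a nonempty set of good harmonics; this interval always contains one. Put $E=\sum_{n\in T}a_n^2$, so that $E\ge c_1^2|T|u^{2s}/\sigma^2$. Then
$$\sum_{n\in T}a_n\operatorname{Im}\big(y_n\mathrm e^{-\mathrm jn\theta_0}\big)=\sum_{n\in T}a_n^2\sin\big(n(\theta-\theta_0)\big)+\sqrt E\,\zeta .$$
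As a function of $\theta-\theta_0\in[-u,u]$, the sum on the right has slope at least $E/(8u)$. Inverting it, with clipping at the endpoints, gives a new estimate with error at most
$$8u|\zeta|/\sqrt E.\tag{10}$$
If $T=\{n\}$, then $|\zeta|\le|z_n|$. If the harmonics in $T$ were not used to compute $\theta_0$, then $\zeta$ is standard Gaussian.

*Upper bound in (i).* Set $u_0=1$ and $u_k=B_k\sigma u_{k-1}^\gamma$. Start from $\arg y_1$, whose error is at most $\pi|z_1|/a_1$. Then refine repeatedly with one harmonic at a time. By (10) and Chebyshev's inequality, the error after $k$ harmonics is at most $u_k$, except with probability $\sum_{i\le k}128/(c_1B_i)^2$. Taking all $B_k$ equal to a large constant gives $u_{\rm st}(K)\lesssim\sigma^{\alpha_K}$.

*Upper bound in (iii).* Take $K_1\asymp\log\log(1/\sigma)$ with $\gamma^{K_1}\log(1/\sigma)\le1$. Run the preceding ladder for $K_1$ steps, with $B_k=B(K_1-k+1)$ and $B$ a large constant. It fails with probability at most $\delta/2$. Since $\sum_{i\ge1}\gamma^{i-1}\log(Bi)$ converges, it reaches an accuracy $v_0\asymp\sigma^{1/s}$.

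Next, put $v_j=5^{-j}v_0$. For $0\le j<P$, refine with
$$k_j=\big\lceil B'(P-j)^2\sigma^2v_j^{-2s}\big\rceil$$
unused good harmonics from $[1/(4v_j),1/v_j]$. These intervals are disjoint. By (10), step $j$ fails to reach $v_{j+1}$ with probability at most $1600/(c_1^2B'(P-j)^2)$. For large $B'$, these probabilities sum to at most $\delta/2$.

The number of harmonics used is $\sum_jk_j\le C_1\,25^{sP}$ for a constant $C_1$. Choose $P$ maximal with $C_1\,25^{sP}\le cK$, where $c\le1/2$ is a small constant. Choose $C$ in the statement so that $K_1\le cK$. Each interval contains at least $c'\sigma^{-1/s}\ge c'K$ good harmonics, which suffices when $2c\le c'$. At most $K$ harmonics are used, and the final accuracy is $v_P\lesssim(\sigma^2/K)^{1/(2s)}$. Since $u_{\rm any}(2K)\le u_{\rm st}(K)$, this proves (iii).

*Upper bound in (ii).* For $\gamma=0$, use (i) with $K=1$. Otherwise, fix $\beta$ with $\max(s,1/N)<\beta<1$. On the good harmonics $n\le M$, set $\omega_n^2=c\,n^{-2\beta-1}/(\sigma a_n)^2$, and set $\omega_n=0$ elsewhere. Since $\beta>s$, we have $\sum_n\omega_n^2\le1$ for a small $c$ independent of $M$ and $\sigma$.

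Splitting the sum that defines $\rho$ at $n=\pi/|t|$ gives $\rho(t)\lesssim|t|^\beta/\sigma$ for all $t$, and $\rho(t)\gtrsim|t|^\beta/\sigma$ for $\pi/M\le|t|\le\pi$. Apply Lemma 3 with $h\asymp\sigma^{1/\beta}$, $M\ge\pi/h$ and $u=rh$, where $r\ge1$. The error probability is at most
$$18N/B^2+O\big(B^Nr^{1-N\beta}\big).$$
Since $N\beta>1$, this is below $\delta$ when first $B$ and then $r$ are chosen large. Hence $u_{\rm any}(N)\lesssim\sigma^{1/\beta}$. Letting $\beta$ decrease to $\max(s,1/N)$ completes the proof. ∎
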